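\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Existence and concentration of positive solutions for a logarithmic Schr\"odinger equation via local minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alves and Ji on the problem
$$
-\epsilon^2\Delta u+V(x)u=u\log u^2 \ \ \mbox{in } \R^N,\qquad u\in H^1(\R^N),
$$
where $N\geq1$ and $V$ is a continuous potential with a well: for small $\epsilon>0$ there is a positive solution whose maximum points approach the bottom of the well. The equation is never penalized and no minimax theory is used. We minimize the energy at fixed mass, and one elementary inequality gives both existence and concentration.
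\end{abstract}

\section{Introduction}

Standing waves of the nonlinear Schr\"odinger equation lead to the elliptic problem
$$
-\epsilon^2\Delta u+V(x)u=f(u),\quad x\in\R^N,
\eqno{(S_\epsilon)}
$$
whose behavior as $\epsilon\to0$ has been studied since the work of Floer and Weinstein \cite{FW}. For power-like $f$, Rabinowitz \cite{R} found positive solutions under a global condition on $V$, and Wang \cite{W} proved that they concentrate. By penalizing $f$ outside a bounded set, del Pino and Felmer \cite{DF} replaced the global condition with a local one.

The logarithmic version of this problem is
$$
-\epsilon^2\Delta u+V(x)u=u\log u^2 \quad\mbox{in } \R^N.
\eqno{(P_\epsilon)}
$$
Its energy takes the value $+\infty$ on part of $H^1(\R^N)$, so the usual critical point theory does not apply directly. Alves and de Morais Filho \cite{AM} treated $(P_\epsilon)$ under the global condition. Alves and Ji \cite{AJ} treated the local condition by combining the penalization of \cite{DF} with Szulkin's nonsmooth theory \cite{S}. Independently, Zhang and Zhang \cite{ZZ} obtained a stronger result, which allows some potentials unbounded below and describes the profile of the solutions. They restore smoothness by a truncation of $V$, and then use a penalization, the mountain pass theorem and a Gaussian decay estimate. Alves and da Silva \cite{AS} later carried out the penalization in an Orlicz space where the energy is $C^1$.

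Our aim is a simpler proof of the main theorem of \cite{AJ}. We assume that $N\geq1$ and:
\begin{itemize}
\item[$(V1)$] $V\in C(\R^N,\R)$ is bounded from below;
\item[$(V2)$] for some bounded open set $\Lambda\subset\R^N$,
$$
V_0:=\inf_{x\in\Lambda}V(x)<\min_{x\in\partial\Lambda}V(x).
$$
\end{itemize}
In \cite{AJ} it is also required that $V_0=\inf_{\R^N}V>-1$, which we do not need. By $(V2)$, the set $M=\{x\in\Lambda: V(x)=V_0\}$ is nonempty and compact.

The substitution $u(x)=v(\epsilon x)$ turns a solution $v$ of $(P_\epsilon)$ into a solution of
\begin{equation}\label{scaled}
-\Delta u+V(\epsilon x)u=u\log u^2\quad\mbox{in }\R^N,
\end{equation}
and conversely. We use the same notion of solution as \cite{AJ}.

\begin{definition}\label{def}
A positive function $u\in H^1(\R^N)$ is a positive solution of \eqref{scaled} if $V(\epsilon x)u^2$ and $u^2\log u^2$ belong to $L^1(\R^N)$ and
$$
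\int_{\R^N}\big(\nabla u\nabla\varphi+V(\epsilon x)u\varphi\big)\,dx=\int_{\R^N}\varphi\, u\log u^2\,dx\quad\mbox{for all }\varphi\in C_0^\infty(\R^N).
$$
In this case $u(\cdot/\epsilon)$ is called a positive solution of $(P_\epsilon)$.
\end{definition}

The following statement contains \cite[Theorem 1.1]{AJ}.

\begin{theorem}\label{main}
Assume $(V1)$ and $(V2)$. There is $\epsilon_0>0$ such that $(P_\epsilon)$ has a positive solution $v_\epsilon\in C^1(\R^N)$ for every $\epsilon\in(0,\epsilon_0)$. This solution attains its maximum, and any choice of global maximum points $\eta_\epsilon$ satisfies
$$
\lim_{\epsilon\to0}\dist(\eta_\epsilon,M)=0\qquad\mbox{and}\qquad\lim_{\epsilon\to0}V(\eta_\epsilon)=V_0.
$$
\end{theorem}

The idea is that the logarithm already acts as a penalization. Moving a small fraction $t$ of the mass out of the well costs about $t\log(1/t)$ in energy, while the potential can return at most a constant times $t$. Lemma \ref{key} makes this precise. It shows that, on the unit sphere of $L^2$, a constraint on the mass outside the well is inactive at a minimizer, and it also forces the mass onto $M$. The Lagrange multiplier is then removed by multiplying the solution by a constant. In this way we avoid nonsmooth analysis, Palais--Smale sequences, the concentration-compactness lemma and the ground state of the limit equation. Beyond textbook facts, the only result we quote is V\'azquez's strong maximum principle, which gives strict positivity as in \cite{AJ}.

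Several ingredients come from earlier work. Solutions of prescribed mass for the logarithmic equation are studied in \cite{AJ2,ZZ2}, and the well-known removal of the multiplier is used in \cite{ZZ2}. Localizing a minimization problem by a second constraint outside the well goes back at least to Byeon and Wang \cite{BW} for power nonlinearities. The splitting of the gradient in Lemma \ref{key} is the IMS formula \cite{CFKS}, and the term $t\log(1/t)$ is an explicit form of Lions' strict subadditivity \cite{L}. Rothaus \cite{Ro} minimized the logarithmic Sobolev functional on bounded domains. Q.~S.~Zhang \cite{Z} passed to noncompact manifolds by exhaustion, using a cut-off inequality and a mean value inequality; the latter is close to our Lemma \ref{point} and is proved there by Moser iteration. Our contribution is the inequality of Lemma \ref{key} and the short route from it to Theorem \ref{main}.

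Section 2 proves this inequality. In Section 3 we solve the constrained problem and estimate the solution pointwise, and Section 4 completes the proof.

\vspace{0.4cm}

\noindent\textbf{Notation:}
\begin{itemize}
\item $\int g\,dx$ is the integral over $\R^N$, and $|\cdot|_p$ is the norm of $L^p(\R^N)$.
\item $H^1_c(\R^N)$ is the space of compactly supported functions in $H^1(\R^N)$. Functions in $H_0^1(B_n)$, where $B_n=\{|x|<n\}$, are extended by zero.
\item $s^+=\max\{s,0\}$ and $0\log0=0$.
\item $C$ is a positive constant, independent of $\epsilon$, that may change from line to line.
\end{itemize}

\section{Preliminaries}

If $v$ solves $(P_\epsilon)$ with potential $V-V_0$, then $e^{V_0/2}v$ solves it with potential $V$. After this change and a translation, we may assume that
$$
V_0=0,\qquad 0\in M,\qquad V\geq-b\ \mbox{ in }\R^N\ \mbox{ for some } b\geq0.
$$
For $\epsilon\geq0$ and $u\in H_c^1(\R^N)$ set
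$$
E_\epsilon(u)=\int\big(|\nabla u|^2+V(\epsilon x)u^2-u^2\log u^2\big)\,dx,
\qquad
\mathcal S=\{u\in H_c^1(\R^N): |u|_2=1\}.
$$
All terms are finite because $u$ has compact support, and $E_0$ has no potential term because $V(0)=0$.

For $u\in\mathcal S$, the Gagliardo--Nirenberg inequality gives
$$
\int u^2(\log u^2)^+dx\leq C\int|u|^{2+2/N}dx\leq C|\nabla u|_2\leq\tfrac14|\nabla u|_2^2+C.
$$
Since $-\log u^2=|\log u^2|-2(\log u^2)^+$, it follows that
\begin{equation}\label{coercive}
E_\epsilon(u)\geq\tfrac12|\nabla u|_2^2+\int u^2|\log u^2|\,dx-C,\qquad u\in\mathcal S.
\end{equation}
In particular $\kappa:=\inf_{\mathcal S}E_0$ is finite. As $E_0(\sqrt m\,u)=mE_0(u)-m\log m$ for $u\in\mathcal S$ and $m\geq0$, we have
\begin{equation}\label{mass}
E_0(u)\geq\kappa m-m\log m\qquad\mbox{for all }u\in H_c^1(\R^N)\mbox{ with }|u|_2^2=m.
\end{equation}

Fix a smooth function $\theta:\R^N\to[0,\pi/2]$ that vanishes on an open set $U$ with $M\subset U\subset\Lambda$ and equals $\pi/2$ outside a compact subset of $\Lambda$. Put
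$$
\sigma=\sin^2\theta,\qquad W=\sigma+\tfrac12V^+.
$$
The function $W$ is continuous, positive in $\Lambda\setminus M$, and at least $1$ outside $\Lambda$. Hence
\begin{equation}\label{Wrho}
W_\rho:=\inf\{W(x):\dist(x,M)\geq\rho\}>0\qquad\mbox{for every }\rho>0.
\end{equation}

\begin{lemma}\label{key}
There are $\tau\in(0,1)$ and $\epsilon_1>0$ such that, if $0<\epsilon<\epsilon_1$, $u\in\mathcal S$ and $\int\sigma(\epsilon x)u^2dx\leq\tau$, then
\begin{equation}\label{keyineq}
E_\epsilon(u)\geq\kappa+\int W(\epsilon x)u^2dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $h(s)=-s\log s-(1-s)\log(1-s)$ for $s\in[0,1]$, and let $\delta=\min_{\overline\Lambda\setminus U}V>0$. Since $h$ is continuous and $h(0)=0$, there is $K\geq b$ with $h(s)\leq\delta/4+Ks$ on $[0,1]$. Set $\tau=e^{-K-1}$ and choose $\epsilon_1$ with $\epsilon_1^2|\nabla\theta|_\infty^2\leq\delta/4$. For $\epsilon<\epsilon_1$ we then have
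\begin{equation}\label{pointwise}
V-\epsilon^2|\nabla\theta|^2-h(\sigma)+K\sigma\geq\tfrac12V^+\quad\mbox{in }\R^N.
\end{equation}
Indeed, the left side equals $V\geq0$ in $U$, is at least $V-\delta/2\geq V/2$ in $\Lambda\setminus U$, and equals $V+K\geq V^+$ outside $\Lambda$.

Now let $t=\int\sigma(\epsilon x)u^2dx$, $u_1=u\cos\theta(\epsilon x)$ and $u_2=u\sin\theta(\epsilon x)$. Then $|u_1|_2^2=1-t$, $|u_2|_2^2=t$, and
\begin{align*}
|\nabla u_1|^2+|\nabla u_2|^2&=|\nabla u|^2+\epsilon^2|(\nabla\theta)(\epsilon x)|^2u^2,\\
u_1^2\log u_1^2+u_2^2\log u_2^2&=u^2\log u^2-h(\sigma(\epsilon x))u^2.
\end{align*}
We use these identities, then \eqref{mass} for $u_1$ and $u_2$ together with \eqref{pointwise}:
\begin{align*}
E_\epsilon(u)&=E_0(u_1)+E_0(u_2)+\int\big(V-\epsilon^2|\nabla\theta|^2-h(\sigma)\big)(\epsilon x)\,u^2dx\\
&\geq\kappa+h(t)-Kt+\tfrac12\int V^+(\epsilon x)u^2dx.
\end{align*}
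Finally, $t\leq\tau$ gives $h(t)\geq-t\log t\geq(K+1)t$, and \eqref{keyineq} follows.
\end{proof}

We shall also use the following case of V\'azquez's theorem.

\begin{lemma}[{\cite[Theorem 1]{V}}]\label{vaz}
Let $\beta$ be continuous and nondecreasing on $[0,\infty)$, with $\beta(0)=0$, $\beta>0$ on $(0,\infty)$ and $\int_0^1(s\beta(s))^{-1/2}ds=\infty$. Let $B$ be an open ball. If $u\in C^1(B)$ is nonnegative, $\Delta u\in L^\infty_{loc}(B)$ and $\Delta u\leq\beta(u)$ a.e.\ in $B$, then $u\equiv0$ or $u>0$ in $B$.
\end{lemma}

\section{The constrained problem}

Define
$$
\mathcal A_\epsilon=\Big\{u\in\mathcal S:\int\sigma(\epsilon x)u^2dx\leq\tau\Big\},\qquad\lambda_\epsilon=\inf_{\mathcal A_\epsilon}E_\epsilon.
$$
Lemma \ref{key} gives $\lambda_\epsilon\geq\kappa$ for $\epsilon<\epsilon_1$. On the other hand, any fixed $\varphi\in\mathcal S$ belongs to $\mathcal A_\epsilon$ for small $\epsilon$, since $\sigma$ vanishes near $0$, and $E_\epsilon(\varphi)\to E_0(\varphi)$ as $\epsilon\to0$. Therefore
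\begin{equation}\label{level}
\lim_{\epsilon\to0}\lambda_\epsilon=\kappa.
\end{equation}
Fix $\epsilon_0\in(0,\epsilon_1)$ such that $\lambda_\epsilon<\kappa+\tau$ for all $\epsilon\in(0,\epsilon_0)$.

\begin{lemma}\label{exist}
For each $\epsilon\in(0,\epsilon_0)$ there is a nonnegative $u_\epsilon\in H^1(\R^N)$, with $0<|u_\epsilon|_2\leq1$ and $u_\epsilon^2\log u_\epsilon^2\in L^1(\R^N)$, such that
\begin{equation}\label{EL}
-\Delta u_\epsilon+V(\epsilon x)u_\epsilon=u_\epsilon\log u_\epsilon^2+\lambda_\epsilon u_\epsilon
\end{equation}
in the sense of distributions in $\R^N$, and
\begin{equation}\label{small}
\int W(\epsilon x)u_\epsilon^2\,dx\leq\lambda_\epsilon-\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_n$ be the infimum of $E_\epsilon$ over $\mathcal A_\epsilon\cap H_0^1(B_n)$. These sets increase to $\mathcal A_\epsilon$, so $\mu_n\to\lambda_\epsilon$. We consider only $n$ so large that $\mu_n<\kappa+\tau$.

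The function $s^2\log s^2$ is $C^1$ with derivative bounded by $C(1+|s|^{1+2/N})$, and $H_0^1(B_n)$ embeds compactly in $L^{2+2/N}(B_n)$. Thus $E_\epsilon$ is $C^1$ and sequentially weakly lower semicontinuous on $H_0^1(B_n)$, and the constraints pass to weak limits. By \eqref{coercive}, $\mu_n$ is attained at some $u_n$. Replacing $u_n$ by $|u_n|$, we may assume $u_n\geq0$. Lemma \ref{key} gives
\begin{equation}\label{inactive}
\int\sigma(\epsilon x)u_n^2dx\leq\int W(\epsilon x)u_n^2dx\leq\mu_n-\kappa<\tau.
\end{equation}
So the inequality constraint is inactive, and $u_n$ is a local minimizer of $E_\epsilon$ on $\{u\in H_0^1(B_n):|u|_2=1\}$. By the Lagrange multiplier rule,
\begin{equation}\label{ELn}
-\Delta u_n+V(\epsilon x)u_n=u_n\log u_n^2+\mu_nu_n\quad\mbox{weakly in }B_n,
\end{equation}
where the coefficient $\mu_n=E_\epsilon(u_n)$ is identified by testing with $u_n$.

By \eqref{coercive}, $(u_n)$ is bounded in $H^1(\R^N)$ and $\int u_n^2|\log u_n^2|\,dx$ is bounded. A subsequence converges to some $u_\epsilon\geq0$ weakly in $H^1(\R^N)$, strongly in $L^2_{loc}(\R^N)$ and a.e. Since $|s\log s^2|\leq C(1+s^2)$, the terms $u_n\log u_n^2$ converge to $u_\epsilon\log u_\epsilon^2$ in $L^1_{loc}(\R^N)$, and \eqref{ELn} yields \eqref{EL}. Fatou's lemma and \eqref{inactive} give $|u_\epsilon|_2\leq1$, $u_\epsilon^2\log u_\epsilon^2\in L^1(\R^N)$ and \eqref{small}. Lastly, $1-\sigma$ has compact support, so
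$$
\int(1-\sigma(\epsilon x))u_\epsilon^2\,dx=\lim_{n\to\infty}\int(1-\sigma(\epsilon x))u_n^2\,dx\geq1-\tau>0,
$$
and $u_\epsilon\neq0$.
\end{proof}

To locate the maximum points we need to bound $u_\epsilon$ by its nearby mass. Set $a=\kappa+2+b$.

\begin{lemma}\label{point}
For $\epsilon\in(0,\epsilon_0)$, the function $u_\epsilon$ is positive and of class $C^1$. Moreover $\sup u_\epsilon^2>e^{-a}$ and
\begin{equation}\label{mean}
u_\epsilon(z)^2\leq C\int e^{-|x-z|}u_\epsilon(x)^2dx\qquad\mbox{for all }z\in\R^N,
\end{equation}
with $C$ independent of $\epsilon$ and $z$.
\end{lemma}

\begin{proof}
Write $u=u_\epsilon$ and $q=(a+\log u^2)^+$, with $q=0$ where $u=0$. Then $q^{2N}\leq Cu^2$, so $|q|_{2N}\leq C$. Since $\lambda_\epsilon<\kappa+1$ and $V\geq-b$, equation \eqref{EL} gives
$$
-\Delta u+u\leq qu\quad\mbox{in the sense of distributions}.
$$
As $u\in L^2(\R^N)$ and $qu\in L^{2N/(N+1)}(\R^N)$, this inequality extends by truncation to nonnegative Schwartz test functions. Let $G>0$ be the convolution kernel of $(1-\Delta)^{-1}$. Testing with $G*\varphi$, for arbitrary $0\leq\varphi\in C_0^\infty(\R^N)$, we obtain
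\begin{equation}\label{conv}
u\leq G*(qu)\quad\mbox{a.e. in }\R^N.
\end{equation}
Since $u\neq0$, the function $q$ cannot vanish a.e. Thus $u^2>e^{-a}$ on a set of positive measure.

Recall that $G(x)=O(e^{-|x|})$ at infinity, while near the origin $G$ is $O(1)$, $O(|\log|x||)$ or $O(|x|^{2-N})$ for $N=1$, $N=2$ or $N\geq3$, respectively (see \cite[Section 6.23]{LL}). Hence $\Gamma(x)=e^{|x|/2}G(x)$ belongs to $L^{N/(N-1)}(\R^N)$, which means $L^\infty$ when $N=1$. Fix $z\in\R^N$ and let $w(x)=e^{-|x-z|/2}u(x)$. By \eqref{conv} and the triangle inequality, $w\leq\Gamma*(qw)$. Define $p_j$ by $1/p_j=\frac12-\frac{j}{2N}$ for $0\leq j\leq N$. The inequalities of Young and H\"older give
$$
|w|_{p_{j+1}}\leq|\Gamma|_{N/(N-1)}\,|q|_{2N}\,|w|_{p_j}\leq C|w|_{p_j},\qquad 0\leq j<N.
$$
Since $p_0=2$ and $p_N=\infty$, we conclude that $|w|_\infty\leq C|w|_2$.

In particular $u$ is locally bounded. By \eqref{EL}, so is $\Delta u$, and hence $u\in C^1(\R^N)$. Now $u(z)=w(z)\leq C|w|_2$, which is \eqref{mean}. Finally, on each ball, \eqref{EL} gives $\Delta u\leq\beta(u)$ with $\beta(s)=As(1+|\log s|)$ for some $A>0$. This $\beta$ satisfies the hypotheses of Lemma \ref{vaz} and $u\not\equiv0$, so $u>0$ in $\R^N$.
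\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\epsilon\in(0,\epsilon_0)$. By \eqref{EL}, the function $e^{\lambda_\epsilon/2}u_\epsilon$ satisfies \eqref{scaled}. It is positive by Lemma \ref{point}. It has the integrability required in Definition \ref{def} by Lemma \ref{exist}, since $|V|\leq 2W+b$. Therefore
$$
v_\epsilon(x)=e^{\lambda_\epsilon/2}u_\epsilon(x/\epsilon)
$$
is a positive $C^1$ solution of $(P_\epsilon)$. By \eqref{mean} and dominated convergence, $v_\epsilon$ tends to zero at infinity, so it attains its maximum.

Let $\eta_\epsilon$ be any global maximum point of $v_\epsilon$, so that $u_\epsilon$ is maximal at $z_\epsilon=\eta_\epsilon/\epsilon$. Fix $\rho>0$ and suppose that $\dist(\eta_\epsilon,M)\geq2\rho$. For each $x\in\R^N$, either $|x-z_\epsilon|\geq\rho/\epsilon$ or $\dist(\epsilon x,M)\geq\rho$. Hence, by \eqref{Wrho},
$$
e^{-|x-z_\epsilon|}\leq e^{-\rho/\epsilon}+\frac{W(\epsilon x)}{W_\rho}.
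$$
Lemma \ref{point}, the bound $|u_\epsilon|_2\leq1$ and \eqref{small} now give
$$
e^{-a}<u_\epsilon(z_\epsilon)^2\leq C\Big(e^{-\rho/\epsilon}+\frac{\lambda_\epsilon-\kappa}{W_\rho}\Big).
$$
By \eqref{level}, this is impossible for small $\epsilon$. As $\rho>0$ is arbitrary, $\dist(\eta_\epsilon,M)\to0$. Since $M$ is compact and $V$ is continuous and equal to $V_0$ on $M$, it follows that $V(\eta_\epsilon)\to V_0$. \qed

\begin{thebibliography}{99}

\bibitem{AS} C.~O.~Alves and I.~S.~da Silva, \emph{Existence of multiple solutions for a Schr\"odinger logarithmic equation}, arXiv:2308.12225.

\bibitem{AM} C.~O.~Alves and D.~C.~de Morais Filho, \emph{Existence and concentration of positive solutions for a Schr\"odinger logarithmic equation}, Z. Angew. Math. Phys. 69 (2018), Paper 144.

\bibitem{AJ} C.~O.~Alves and C.~Ji, \emph{Existence and concentration of positive solutions for a logarithmic Schr\"odinger equation via penalization method}, Calc. Var. Partial Differential Equations 59 (2020), Paper 21; arXiv:1906.07454.

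\bibitem{AJ2} C.~O.~Alves and C.~Ji, \emph{Multiple normalized solutions to a logarithmic Schr\"odinger equation via Lusternik--Schnirelmann category}, arXiv:2307.01127.

\bibitem{BW} J.~Byeon and Z.-Q.~Wang, \emph{Standing waves with a critical frequency for nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. 165 (2002), 295--316.

\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon, \emph{Schr\"odinger Operators}, Springer, Berlin, 1987.

\bibitem{DF} M.~del Pino and P.~L.~Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations 4 (1996), 121--137.

\bibitem{FW} A.~Floer and A.~Weinstein, \emph{Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential}, J. Funct. Anal. 69 (1986), 397--408.

\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., Providence, 2001.

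\bibitem{L} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

\bibitem{R} P.~H.~Rabinowitz, \emph{On a class of nonlinear Schr\"odinger equations}, Z. Angew. Math. Phys. 43 (1992), 270--291.

\bibitem{Ro} O.~S.~Rothaus, \emph{Logarithmic Sobolev inequalities and the spectrum of Schr\"odinger operators}, J. Funct. Anal. 42 (1981), 110--120.

\bibitem{S} A.~Szulkin, \emph{Minimax principles for lower semicontinuous functions and applications to nonlinear boundary value problems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 3 (1986), 77--109.

\bibitem{V} J.~L.~V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. 12 (1984), 191--202.

\bibitem{W} X.~Wang, \emph{On concentration of positive bound states of nonlinear Schr\"odinger equations}, Comm. Math. Phys. 153 (1993), 229--244.

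\bibitem{ZZ} C.~Zhang and X.~Zhang, \emph{Bound states for logarithmic Schr\"odinger equations with potentials unbounded below}, Calc. Var. Partial Differential Equations 59 (2020), Paper 23; arXiv:1905.06687.

\bibitem{ZZ2} C.~Zhang and X.~Zhang, \emph{Normalized clustering peak solutions for Schr\"odinger equations with general nonlinearities}, arXiv:2307.00723.

\bibitem{Z} Q.~S.~Zhang, \emph{Extremal of log Sobolev inequality and $W$ entropy on noncompact manifolds}, J. Funct. Anal. 263 (2012), 2051--2101; arXiv:1105.1544.

\end{thebibliography}

\end{document}
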